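\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{condS}{Condition S}
\newtheorem*{condU}{Condition U}
\title{A sharp stability criterion for traveling wave solutions\\ to nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which plane waves of a semilinear wave system with the null condition in $\R^{3+1}$ are stable under localized perturbations. Anderson and Zbarsky gave a sufficient condition for stability, and proved linear instability under a genericity assumption. We show that their sufficient condition is necessary, for both the linear and the nonlinear problem, with no genericity assumption. In particular, the antisymmetric case that they left open is unstable. We also find the optimal constant $K$ in the linear growth rate $e^{K\sqrt t}$. When $K>0$, a perturbation of size $\epsilon$ in any Sobolev norm can develop a gradient of fixed size in time $O(\log^2(1/\epsilon))$. The proofs use a transfer matrix for crossing the wave and a large Lorentz boost.
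\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns plane wave solutions of the system
\begin{equation}\label{eq:main}
\Box\phi=Q(d\phi,d\phi),\qquad \phi:\R^{3+1}\to\R^N .
\end{equation}
Here $Q$ is a symmetric bilinear map with constant coefficients which satisfies the null condition: $Q(p\otimes\zeta,q\otimes\zeta)=0$ for all $p,q\in\R^N$ and all null covectors $\zeta$. For any smooth $f:\R\to\R^N$ supported in $[-1,1]$, the plane wave $f(t-x)$ is a solution. The question is whether it is stable under small perturbations supported in the unit ball.

The zero solution is stable by the theorems of Klainerman \cite{Kl} and Christodoulou \cite{Chr}. Large plane waves were shown to be stable for the membrane equation by Abbrescia--Wong \cite{AW} and Liu--Zhou \cite{LZ}, and for quasilinear systems in $1+1$ dimensions by Cha--Shao \cite{CS}. The closest work to ours is that of Anderson and Zbarsky \cite{AZ}, who posed the problem for \eqref{eq:main}; see also their later paper \cite{AZ2} on null forms with variable coefficients.

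Write $u=t-x$ and $v=t+x$, and let $y=(y_1,y_2)$ be the transverse variables. The linearization at $f$ has the form
\[
\Box\psi=4P(u)\partial_v\psi+B_1(u)\partial_{y_1}\psi+B_2(u)\partial_{y_2}\psi .
\]
It is proved in \cite{AZ} that $f$ is nonlinearly stable if $B_1=B_2=0$. It is also proved there that $f$ is linearly unstable if a real linear combination of $B_1(u)$ and $B_2(u)$ has an eigenvalue off the imaginary axis, and that a special family of nonlinear equations exhibits blowup. The remaining cases were left open. The one singled out in \cite{AZ} as most interesting is that of antisymmetric $B_j$, where geometric optics gives no growth and stability was considered plausible.

An example shows what happens there. Take $N=3$ and
\begin{equation}\label{eq:cross}
\Box\phi=\partial_u\phi\times\partial_{y_1}\phi,\qquad f=(0,0,g(u)).
\end{equation}
In the linearized problem, $w=\psi_1+i\psi_2$ solves $\Box w=ig'\partial_{y_1}w$. At frequency $(\xi_1,0)$ in $y$ this reads
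\[
4\partial_u\partial_vw+(\xi_1^2+g'\xi_1)w=0 .
\]
The squared mass is negative when $\xi_1$ lies between $0$ and $-g'$. This suggests an instability at bounded transverse frequency, which geometric optics cannot detect. We prove that it occurs, and we settle all the other cases as well.

\begin{theorem}[Rough Version of Main Results]
The plane wave $f$ is stable, linearly or nonlinearly, if and only if $B_1=B_2=0$. The linearized equation grows like $e^{K\sqrt t}$ for an explicit optimal constant $K\ge0$, and $K>0$ exactly when some real linear combination of $B_1(u)$ and $B_2(u)$ is not nilpotent. In that case, perturbations that are small in an arbitrarily high Sobolev norm can develop a gradient of fixed size.
\end{theorem}

The precise statements are in Section~\ref{sec:main}. Nonlinear stability when $B_1=B_2=0$ is the theorem of \cite{AZ}, which we quote. We prove everything else, including Conjecture~1 of \cite{AZ} for all $N\ge2$.

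For the linear problem, we take a Laplace transform in $v$ and a Fourier transform in $y$. This leaves an ODE in $u$, as in Volkov's solution of the Dirac equation in a plane wave \cite{Vo}; a transverse Fourier transform was used for the scalar case in \cite{AZ}. The solution matrix of the ODE is an entire function of a direction parameter $\theta$. Geometric optics sees only real $\theta$, whereas the true growth rate is governed by complex $\theta$.

Linear instability does not always imply nonlinear instability; see \cite{GTZ}. The usual arguments \cite{GS,SS,Gr} rely on exponential growth. With the rate $e^{K\sqrt t}$ a direct Duhamel estimate fails, since $\max_{t'}(2\sqrt{t'}+\sqrt{t-t'})=\sqrt{5t}>2\sqrt t$. We therefore apply a large Lorentz boost. The boost makes the coefficients nearly constant and the growth exponential, and the null condition keeps the nonlinearity bounded. We then run a bootstrap of Guo--Strauss type \cite{GS} in Sj\"ostrand's algebra \cite{Sj}, on which wave propagators lose no derivatives (compare \cite{BGOR}). The main difficulty is to produce, from data in the unit ball, a growing solution whose norm in this algebra is comparable to its supremum.

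Sections~\ref{sec:notation} and \ref{sec:main} contain the notation and the results. Section~\ref{sec:W} studies the transfer matrix. Sections~\ref{sec:upper} and \ref{sec:lower} prove upper and lower bounds for the linear problem. Section~\ref{sec:nonlinear} proves nonlinear instability, Section~\ref{sec:generic} treats generic systems, and Section~\ref{sec:related} describes what remains open.

\section{Notation and Coordinate Systems}\label{sec:notation}
We use the coordinates $(t,x,y)$ and $(u,v,y)$, in which
\[
\Box=\partial_t^2-\partial_x^2-\Delta_y=4\partial_u\partial_v-\Delta_y .
\]
We write $\partial=(\partial_t,\partial_x,\nabla_y)$ and $\bar\partial=(\partial_v,\nabla_y)$. The letter $\omega$ always denotes a unit vector in $\R^2$. The perturbation $\psi=\phi-f(u)$ solves
\begin{equation}\label{eq:pert}
L\psi=Q(d\psi,d\psi),\qquad L=\Box-4P(u)\partial_v-B(u)\cdot\nabla_y,
\end{equation}
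where $B=(B_1,B_2)$ and
\[
P(u)q=\tfrac12Q(f'(u)\otimes du,q\otimes dv),\qquad B_j(u)q=2Q(f'(u)\otimes du,q\otimes dy_j).
\]
For integers $m\ge1$ we set
\[
\|\psi[t]\|_m=\|\partial\psi(t)\|_{H^{m-1}(\R^3)} .
\]
Data $(\psi,\partial_t\psi)$ at $t=0$ are \emph{admissible} if they are smooth and supported in the closed unit ball. On admissible data, $\|\cdot\|_m$ is equivalent to the norm of $H^m\times H^{m-1}$, and these norms define a Fr\'echet space. For a source $F$, the \emph{forward solution} $\psi_F$ is the solution of $L\psi_F=F$ that vanishes in the far past.

We freely use the standard local theory: energy estimates, finite speed of propagation, local well-posedness for $m\ge3$, and continuation of smooth solutions while $\|\partial\psi\|_{L^\infty}$ stays bounded. Constants may depend on $Q$ and $f$.

\section{Main Theorems}\label{sec:main}
Two conditions on the matrices $B_j$ govern the problem.

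\begin{condS}
$B_1(u)=B_2(u)=0$ for all $u$.
\end{condS}
\begin{condU}
For some $u$ and $\omega$, the matrix $\omega\cdot B(u)$ is not nilpotent.
\end{condU}

Condition S is the basis-free form of Condition 1 of \cite{AZ}. Indeed, a null form is a multiple of the metric plus an antisymmetric form, and $du$ is orthogonal to $dy_j$. Hence $Q(p\otimes du,q\otimes dy_j)$ is antisymmetric in $(p,q)$. Condition S says that it vanishes when $p$, or equivalently $q$, lies in the span of the values of $f$. In a basis of $\R^N$ adapted to this span, that is Condition 1. We shall use the following result.

\begin{theorem}[{\cite[Theorem 2]{AZ}}, with the bound on the energy $E_1$ from its proof]\label{thm:AZ}
Under Condition S, there are $\epsilon_0,C>0$ such that admissible data with $\|\psi[0]\|_3\le\epsilon_0$ give a global solution of \eqref{eq:pert} with $\sup_{t\ge0}\|\psi[t]\|_3\le C\|\psi[0]\|_3$.
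\end{theorem}

We call $f$ \emph{stable in $H^m$} if, for every $\delta>0$, all admissible data with $\|\psi[0]\|_m$ small enough give global solutions of \eqref{eq:pert} with $\sup_{t\ge0}\|\psi[t]\|_m\le\delta$.

\begin{theorem}\label{thm:dichotomy}
For every system \eqref{eq:main} and every profile $f$, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition S holds.
\item[(b)] $f$ is stable in $H^3$.
\item[(c)] Every solution of $L\psi=0$ with admissible data has $\sup_{t\ge0}\|\psi[t]\|_1<\infty$.
\end{enumerate}
If Condition S fails, then $f$ is unstable in $H^m$ for every $m\ge3$.
\end{theorem}

To state the growth rate, define the \emph{transfer matrix} $W(b,a;\theta)$, for $\theta\in\C^2$, by
\[
\partial_bW(b,a;\theta)=\big(P(b)+\theta\cdot B(b)\big)W(b,a;\theta),\qquad W(a,a;\theta)=I .
\]
It is entire in $\theta$. Set
\begin{equation}\label{eq:K}
h(a,b)=\limsup_{r\to\infty}\frac1r\log\max_{|z|\le r,\ \omega}\|W(b,a;z\omega)\|,\qquad
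K=\sup_{-1\le a<b\le1}\frac{h(a,b)}{\sqrt{2(b-a)}},
\end{equation}
where $z$ is complex. The next theorem holds for any smooth real matrices $P,B_1,B_2$ supported in $[-1,1]$.

\begin{theorem}\label{thm:linear}
The constant $K$ is finite, and it has the following properties.
\begin{enumerate}
\item For $k>K$ and $m\ge1$, all solutions of $L\psi=0$ with smooth, compactly supported data satisfy $\|\psi[t]\|_m\le C_{k,m}e^{k\sqrt t}\|\psi[0]\|_m$ for $t\ge0$.
\item If $K>0$, then $\limsup_{t\to\infty}t^{-1/2}\log\|\psi[t]\|_1=K$ for a residual set of admissible data.
\item $K>0$ if and only if Condition U holds.
\end{enumerate}
\end{theorem}

For the scalar equation $\Box\psi=g'(u)\partial_{y_1}\psi$ we have $W=e^{\theta_1(g(b)-g(a))}$, so
\[
K=\frac1{\sqrt2}\sup_{a<b}\frac{|g(b)-g(a)|}{\sqrt{b-a}} .
\]
Thus the constant in the lower bound of \cite[Theorem 3]{AZ} is optimal for this equation. The antisymmetric example \eqref{eq:cross} has the same $K$, because there $\|W\|=e^{|\im\theta_1||g(b)-g(a)|}$. More generally, a nonzero antisymmetric matrix is never nilpotent. So in the antisymmetric case Condition U holds whenever Condition S fails.

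Under Condition U, the nonlinear instability takes a much stronger form.

\begin{theorem}\label{thm:nonlinear}
Assume Condition U. There is $\delta_0>0$ such that, for every $m\ge3$ and all sufficiently small $\epsilon>0$, there are admissible data with $\|\psi[0]\|_m\le\epsilon$ whose solution of \eqref{eq:pert} satisfies
\[
\|\partial\psi(t)\|_{L^\infty}\ge\delta_0\quad\text{at some time}\quad 0<t\le C_m\log^2(1/\epsilon)
\]
in its interval of existence. The time scale is optimal: there is $c>0$ such that all admissible data with $\|\psi[0]\|_3\le\epsilon\ll1$ give solutions with $\|\psi[t]\|_3\le\epsilon^{1/2}$ for $0\le t\le c\log^2(1/\epsilon)$.
\end{theorem}

Condition U cannot be replaced here by the failure of Condition S; see Section~\ref{sec:related}. The last result is Conjecture 1 of \cite{AZ}. It requires $N\ge2$, since $B=0$ when $N=1$.

\begin{theorem}\label{thm:generic}
Let $N\ge2$. For $Q$ outside a closed set of positive codimension, every nonzero profile $f$ has some $\omega\cdot B(u)$ with an eigenvalue off the imaginary axis. In particular, Theorem~\ref{thm:nonlinear} applies to every nonzero profile.
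\end{theorem}

\section{The Transfer Matrix}\label{sec:W}
We have $W(c,b;\theta)W(b,a;\theta)=W(c,a;\theta)$, and Gronwall's inequality gives
\begin{equation}\label{eq:crude}
\|W(b,a;\theta)\|\le e^{C(1+|\theta|)|b-a|}.
\end{equation}
Hence $h$ is Lipschitz, $0\le h(a,b)\le C(b-a)$, and $K<\infty$. Let $\rho(u,\omega)$ be the spectral radius of $\omega\cdot B(u)$.

\begin{lemma}\label{lem:W}
In the following, $-1\le a\le b\le1$, $z\in\C$, and $\eta>0$.
\begin{enumerate}
\item $\|W(b,a;z\omega)\|\le C_\eta\exp\big(|z|\int_a^b(\rho(u,\omega)+\eta)\,du\big)$.
\item Let $\sigma$ be an eigenvalue of $\omega\cdot B(a)$ with $|\sigma|=\rho=\rho(a,\omega)>0$. There are $\ell_0,c>0$ such that
\[
\|W(b,a;r\bar\sigma\omega/\rho)\|\ge ce^{(\rho-\eta)r(b-a)}\qquad\text{for } b-a\le\ell_0,\ r\ge1/\ell_0 .
\]
\item For $k>K$, we have $\|W(b,a;z\omega)\|\le C_ke^{k\sqrt{2(b-a)}\,|z|}$.
\item If Condition S fails, then $W(1,a;\theta)$ is nonconstant in $\theta$ for some $a\in(-1,1)$.
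\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near each point $(u,\omega)$ there is a norm on $\C^N$ in which $\|\omega\cdot B(u)\|\le\rho(u,\omega)+\eta$. By compactness, we can choose finitely many norms and a partition of $[-1,1]$ so that, for each $\omega$ and each interval of the partition, one of these norms works throughout the interval. Apply Gronwall's inequality on each interval.

(2) The matrix $M=(\bar\sigma/\rho)\,\omega\cdot B(a)$ has the eigenvalue $\rho$. After decreasing $\eta$, its other eigenvalues have real part less than $\rho-2\eta$. Write $\C^N=E_+\oplus E_-$, where $E_+$ is the generalized eigenspace of $\rho$ and $E_-$ is the sum of the others. Choose an inner product in which these spaces are orthogonal and
\[
\re\langle Mw,w\rangle\ge(\rho-\tfrac\eta2)|w|^2\ \text{ on }E_+,\qquad \re\langle Mw,w\rangle\le(\rho-\tfrac{3\eta}2)|w|^2\ \text{ on }E_- .
\]
The ODE reads $w'=r(M+R(u))w$, with $\|R\|\le C\ell_0\le\eta/2$ for small $\ell_0$. Therefore $q=|w_+|^2-|w_-|^2$ satisfies $q'\ge2r(\rho-\eta)q$. Take $w(a)\in E_+$.

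(3) If $b-a$ is below a small constant depending on $k$, use \eqref{eq:crude}. Otherwise, replace $a,b$ by the nearest points of a finite grid of mesh $\eta$. By \eqref{eq:crude} and the definition of $h$, we get the bound $C_\eta\exp\big((K\sqrt{2(b-a)}+C\eta)|z|\big)$. This suffices for small $\eta$.

(4) This follows from $\partial_aW(1,a;\theta)=-W(1,a;\theta)(P(a)+\theta\cdot B(a))$ and the invertibility of $W$.
\end{proof}

Parts 1 and 2 prove part 3 of Theorem~\ref{thm:linear}.

We now relate $W$ to the operator $L$. For $\re\lambda=\mu>0$ and $\xi\in\R^2$, put
\[
\hat\psi(u)=\iint e^{-\lambda v-i\xi\cdot y}\psi(u,v,y)\,dv\,dy,\qquad \theta=\frac{i\xi}{4\lambda}.
\]
Then $\theta$ is a complex multiple of a real vector, and $|\xi|^2/(4\lambda)=4\bar\lambda|\theta|^2$. The equation $L\psi=F$ becomes
\[
\partial_u\hat\psi=\big(P+\theta\cdot B-4\bar\lambda|\theta|^2\big)\hat\psi+\frac{\hat F}{4\lambda}.
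\]
Let $F$ be smooth and compactly supported in $\{|u|\le1\}$. Then $\psi_F$ vanishes for $u\le-1$ and for $v$ sufficiently negative, so
\begin{equation}\label{eq:rep}
4\lambda\hat\psi_F(b)=\int_{-1}^be^{-4\bar\lambda|\theta|^2(b-a)}\,W(b,a;\theta)\hat F(a)\,da .
\end{equation}
The usual exponential energy bound justifies this for large $\mu$. Once part 1 of Theorem~\ref{thm:linear} is proved, it holds for all $\mu>0$.

\section{Linear Estimates}\label{sec:upper}
\begin{proposition}\label{prop:weighted}
Let $k>K$ and $\mu>0$. If $F$ is supported in $\{|u|\le1,\ t\ge0\}$, then
\[
\|e^{-\mu v}\bar\partial\psi_F\|_{L^2(|u|\le1)}\le C_ke^{k^2/(8\mu)}\|e^{-\mu v}F\|_{L^2},
\]
where the norms are taken over spacetime.
\end{proposition}
\begin{proof}
By density we may take $F$ smooth and compactly supported. The transform of $\bar\partial\psi_F$ has size at most $(1+|\theta|)|4\lambda\hat\psi_F|$. Put $\varrho=|\theta|\sqrt{b-a}$ and fix $k'\in(K,k)$. By Lemma~\ref{lem:W}(3), the kernel in \eqref{eq:rep}, multiplied by $1+|\theta|$, is bounded by
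\[
\frac{C(1+\varrho)}{\sqrt{b-a}}\,e^{\sqrt2k'\varrho-4\mu\varrho^2}\le\frac{C}{\sqrt{b-a}}\,e^{\sqrt2k\varrho-4\mu\varrho^2}\le\frac{Ce^{k^2/(8\mu)}}{\sqrt{b-a}} .
\]
This is integrable in $b-a$, so the estimate follows for large $\mu$ from the Plancherel and Young inequalities. The right side of \eqref{eq:rep} is holomorphic in $\re\lambda>0$, and the kernel bound is uniform on each half plane $\re\lambda\ge\mu$. The Paley--Wiener theorem then gives the estimate for all $\mu>0$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:linear}]
We may assume $t\ge1$. Polynomial factors in $t$ are harmless, since $k>K$ is arbitrary. Let $\psi_0$ be the free wave with the same data as $\psi$. For $t\ge0$ we have $\psi=\psi_0+\psi_F$, where
\[
F=\mathbf 1_{t\ge0}(4P\partial_v+B\cdot\nabla_y)\psi_0 .
\]
Since $|v-2t|\le1$ when $|u|\le1$, we have $\|e^{-\mu v}F\|_{L^2}\le C\mu^{-1/2}\|\psi[0]\|_1$ for bounded $\mu$. Also $|\Box\psi|\le C\mathbf 1_{|u|\le1}|\bar\partial\psi|$. The energy inequality and Proposition~\ref{prop:weighted} give
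\[
\|\psi[t]\|_1\le C\Big(t+\sqrt{t/\mu}\;e^{2\mu t+k^2/(8\mu)}\Big)\|\psi[0]\|_1 .
\]
The choice $\mu=k/(4\sqrt t)$ proves the case $m=1$.

For $m\ge2$, note that $\bar\partial\psi$ solves the same equation, and that $\|(\bar\partial\psi)[0]\|_{m-1}\le C\|\psi[0]\|_m$. Moreover,
\[
\|\Box\psi(t)\|_{H^{m-1}}\le C\big(\|\psi[t]\|_1+\|(\bar\partial\psi)[t]\|_{m-1}\big).
\]
The claim follows from the energy inequality by induction on $m$.
\end{proof}

\section{Linear Instability}\label{sec:lower}
We generate admissible data by placing sources in
\[
\mathcal D=\{t<0,\ |t|+|(x,y)|<1\}.
\]
If $F\in C_c^\infty(\mathcal D)$, then $\psi_F$ has admissible data, and $\|\psi_F[t]\|_m\le C_m\|F\|_{C^m}$ for $t\le0$. Given $a\in(-1,1)$, fix $v_0\in(-1,-a)$ and $r_0\in(0,\frac12)$ so that
\[
\mathcal B=\{|u-a|\le r_0,\ |v-v_0|\le r_0,\ |y|\le r_0\}\subset\mathcal D .
\]
The next lemma recovers $W$, at a nonreal parameter, from such a solution.

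\begin{lemma}\label{lem:source}
Fix $-1<a<b\le1$ and $C_0>0$. Let $z\in\C\setminus\R$ with $|z|$ large, let $0<\mu\le C_0/|z|$, and put $\Theta=|z|^2/|\im z|$. For each $\omega$ there is a smooth real $F$, supported in $\mathcal B\cap\{|u-a|\le r_0/|z|\}$, such that $\|F\|_{C^m}\le C_m\Theta^{m+1}$ for all $m$ and
\[
\|W(b,a;z\omega)\|\le C\,\Theta\, e^{4\mu|z|^2(b-a)}\int_{u\le b}e^{-\mu v}|\partial_u\psi_F|\,du\,dv\,dy .
\]
\end{lemma}
\begin{proof}
Take $\lambda=i\mu\bar z/\im z$ and $\xi=4\mu|z|^2\omega/\im z$. Then $\re\lambda=\mu$ and $\theta=z\omega$. Each of $|\lambda|$, $|\xi|$, $|z|$ and $|\lambda||z|^2$ is at most $C\Theta$. Choose a unit vector $p$ with $|W(b,a;\theta)p|=\|W(b,a;\theta)\|$. Choose $\chi$ supported in the stated set, with $\int\chi\,du\,dv\,dy=1$ and $\|\chi\|_{C^m}\le C_m|z|^{m+1}$. Put
\[
F=\chi\,e^{\lambda v+i\xi\cdot y-4\bar\lambda|z|^2(u-a)}\,W(u,a;\theta)p .
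\]
On the support of $\chi$, the exponential and $W(u,a;\theta)$ are bounded, and each derivative costs at most $C\Theta$. This gives the bound on $F$. Formula \eqref{eq:rep} gives exactly
\[
4\lambda\hat\psi_F(b)=e^{-4\bar\lambda|z|^2(b-a)}W(b,a;\theta)p .
\]
Finally, $|\hat\psi_F(b)|\le\int_{u\le b}e^{-\mu v}|\partial_u\psi_F|$. Replacing $F$ by its real or imaginary part loses at most a factor of $2$.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $k\ge0$. Suppose that $\sup_{t\ge0}e^{-k\sqrt t}\|\psi[t]\|_1<\infty$ for the solutions of $L\psi=0$ arising from a nonmeager set of admissible data. Then there is $d_0$ such that, for $-1<a<b\le1$,
\[
\|W(b,a;z\omega)\|\le C_{a,b}(1+|z|)^{d_0}e^{k\sqrt{2(b-a)}\,|z|}.
\]
\end{lemma}
\begin{proof}
By the Banach--Steinhaus theorem, there is $m$ such that $\|\psi[t]\|_1\le Ce^{k\sqrt t}\|\psi[0]\|_m$ for all admissible data. Take $F$ from Lemma~\ref{lem:source}. At time $t\ge0$, the support of $\psi_F$ within $\{u\le1\}$ lies in $\{|x-t|\le1,\ |y|^2\le4t\}$, which has volume $O(t)$. By Cauchy--Schwarz,
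\[
\int_{u\le b}e^{-\mu v}|\partial_u\psi_F|\le C\Theta^{m+1}\Big(1+\int_0^\infty t^{1/2}e^{k\sqrt t-2\mu t}\,dt\Big)\le C\Theta^{m+1}\mu^{-3}e^{k^2/(8\mu)} .
\]
Choose $\mu=k/\big(4|z|\sqrt{2(b-a)}\big)$ if $k>0$, and $\mu=|z|^{-2}$ if $k=0$. For large nonreal $z$ we obtain
\[
\log\|W(b,a;z\omega)\|\le C+(m+8)\log\Theta+k\sqrt{2(b-a)}\,|z| .
\]
The left side is subharmonic in $z$. The mean of $\log(1/|\im z|)$ over a circle of radius $1$ is bounded above independently of the center. Averaging over such circles proves the lemma.
\end{proof}

The conclusion of the lemma and the continuity of $h$ imply $K\le k$. So for each $0\le k<K$, the quantity $e^{-k\sqrt t}\|\psi[t]\|_1$ is unbounded for a residual set of data. Letting $k$ increase to $K$ along a sequence, and using part 1, we obtain part 2 of Theorem~\ref{thm:linear}.

\begin{proposition}\label{prop:ac}
Statements (a) and (c) of Theorem~\ref{thm:dichotomy} are equivalent.
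\end{proposition}
\begin{proof}
Suppose $B=0$. As in \cite{AZ}, we write $\psi=W(u,-1;0)\psi_0$, and then $\Box\psi_0=0$. Since $\psi_0$ vanishes for $u\le-1$, its $L^2$ norm on $\{|u|\le1\}$ at each time is bounded by its energy. This gives (c).

Now suppose that (c) holds and $B\not\equiv0$. By Lemma~\ref{lem:converse} with $k=0$, each function $z\mapsto W(1,a;z\omega)$ is a polynomial of degree at most $d_0$. Hence
\[
W(1,a;\theta)=\sum_{j=0}^dW_j(a;\theta),\qquad -1<a<1,
\]
where $W_j$ is smooth in $a$ and is a homogeneous polynomial of degree $j$ in $\theta$, and $W_d\not\equiv0$. By Lemma~\ref{lem:W}(4), we have $d\ge1$. Choose $\omega_0$ and a real source $F=g(u)\chi(v,y)$ in $C_c^\infty(\mathcal D)$ with
\[
\int\chi\,dv\,dy=1,\qquad\int W_d(u;\omega_0)g(u)\,du\ne0 .
\]

In $\{u\ge1\}$, the function $\psi_F$ is a free wave that vanishes for $t\le0$. By the energy identity and (c), its flux through $\{u=1\}$ is finite. In particular, $\int_{u=1}|\nabla_y\psi_F|^2\,dv\,dy<\infty$. Apply Plancherel's theorem to \eqref{eq:rep} with $b=1$ and $\lambda=\mu+i\tau$, and let $\mu\to0$. By Fatou's lemma, with $\theta=\xi/(4\tau)\in\R^2$,
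\[
\iint|\theta|^2\,|\hat\chi(i\tau,\xi)|^2\,\Big|\int e^{-4i\tau|\theta|^2u}\,W(1,u;\theta)g(u)\,du\Big|^2d\xi\,d\tau<\infty .
\]
Restrict to $\theta=r\omega$ with $r$ large and $\omega$ near $\omega_0$, and to $0<\tau<cr^{-2}$ with $c$ small. There the integrand is at least $c'r^{2+2d}$, and $d\xi\,d\tau=16\tau^2\,d\theta\,d\tau$. So the integral is at least a positive multiple of $\int^\infty r^{2d-3}\,dr=\infty$. This is a contradiction.
\end{proof}

\section{Nonlinear Instability}\label{sec:nonlinear}
We prove Theorem~\ref{thm:nonlinear} in the first three subsections. The last one treats the nilpotent case and completes the proof of Theorem~\ref{thm:dichotomy}.

\subsection{The boosted frame}
Assume Condition U, and fix $a\in(-1,1)$ with $\rho=\max_\omega\rho(a,\omega)>0$. Fix $v_0,r_0,\mathcal B$ as in Section~\ref{sec:lower}. Define
\[
\gamma=\frac\rho2,\qquad \gamma_\infty=\frac12\max\{\re\sigma:\ \sigma\text{ is an eigenvalue of some }\omega\cdot B(a)\}.
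\]
Then $0\le\gamma_\infty\le\gamma$. For large $\Lambda$, set
\[
U=\Lambda(u-a),\qquad V=\frac{v-v_0}\Lambda,\qquad s=\frac{U+V}2,\qquad X=\frac{V-U}2,\qquad\Psi=\Lambda\psi,
\]
and let $D=(\partial_s,\partial_X,\nabla_y)$. Note that $\partial_U\Psi=\partial_u\psi$. The equation $L\psi=Q(d\psi,d\psi)+F$ becomes
\begin{equation}\label{eq:boosted}
\cL\Psi=Q_\Lambda(D\Psi,D\Psi)+\Lambda F,\qquad \cL=\partial_s^2-\partial_X^2-\Delta_y-4\Lambda^{-1}P\partial_V-B\cdot\nabla_y .
\end{equation}
Here $Q_\Lambda(D\Psi,D\Psi)=\Lambda Q(d\psi,d\psi)$. We have $\bar\partial\psi=(\Lambda^{-2}\partial_V\Psi,\Lambda^{-1}\nabla_y\Psi)$, and the null condition excludes products of two $u$ derivatives. So \emph{the coefficients of $Q_\Lambda$ are bounded uniformly in $\Lambda\ge1$}.

Let $\ell>0$ be small, and assume $\Lambda\ge1/\ell$. In $\cL$ we replace $B(u)$ by
\[
B(a)+\chi_0\big((u-a)/\ell\big)\big(B(u)-B(a)\big),
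\]
where $\chi_0$ is a bump function equal to $1$ on $[-1,1]$. Let $\cL_0=\Box-B(a)\cdot\nabla_y$. The coefficients of $\cL-\cL_0$ then have $C^4$ norm $O(\ell)$ in the boosted coordinates.

All of our sources will be supported in $\mathcal B\cap\{|U|\le1\}$. The resulting solutions are supported in $\{U,V\ge-1,\ |y|\le s+2\}$, and the modification of $B$ does not affect them where $U\le\ell\Lambda$. In particular, for large $\Lambda$ it does not affect them where $s\le\ell\Lambda/4$.

We work in Sj\"ostrand's algebra $\A=M^{\infty,1}(\R^3)$, in the variables $(X,y)$. Take $\varpi\in C_c^\infty((-1,1)^3)$ whose integer translates sum to $1$. Let $\Pi_n$ be the Fourier multiplier with symbol $\varpi(\zeta-n)$, and set
\[
\|g\|_\A=\sum_{n\in\Z^3}\|\Pi_ng\|_{L^\infty}.
\]
Then
\begin{equation}\label{eq:A}
\|g\|_{L^\infty}\le\|g\|_\A\le C\|g\|_{C^4},\qquad \|g_1g_2\|_\A\le C\|g_1\|_\A\|g_2\|_\A,\qquad\|e^{i\zeta\cdot(X,y)}\|_\A\le C .
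\end{equation}
Indeed, $\|\Pi_ng\|_{L^\infty}\le C(1+|n|)^{-4}\|g\|_{C^4}$, and $\Pi_n(\Pi_{n'}g_1\,\Pi_{n''}g_2)=0$ unless $n-n'-n''$ is bounded. Also, a Fourier multiplier acts on $\Pi_ng$ in $L^\infty$ with norm bounded by a constant times its $C^2$ norm on $n+[-2,2]^3$. This is because an $H^2(\R^3)$ symbol has an integrable kernel.

For a final time $S$ and $\kappa>0$, we write
\[
\|g\|_{\A,\kappa}=\sup_{s\le S}e^{-\kappa s}\|g(s)\|_\A,\qquad\|g\|_{\infty,\kappa}=\sup_{s\le S}e^{-\kappa s}\|g(s)\|_{L^\infty}.
\]

\begin{lemma}\label{lem:boost}
For $\kappa>\gamma_\infty$ there are $C_\kappa,\ell_\kappa>0$ with the following property. If $\ell\le\ell_\kappa$, $\Lambda\ge1/\ell$, $S\in\R$, and $\Psi$ is smooth with compact support in the closed half space $\{s\le S\}$, then
\[
\|D\Psi\|_{\A,\kappa}\le C_\kappa\big(\|\cL\Psi\|_{\A,\kappa}+\|\partial_U\Psi\|_{\infty,\kappa}\big).
\]
If $\kappa>\gamma$, the last term may be omitted.
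\end{lemma}
\begin{proof}
By \eqref{eq:A}, we have $\|(\cL-\cL_0)\Psi\|_\A\le C\ell\|D\Psi\|_\A$. So it suffices to treat $\cL_0$. Let $\zeta=(\zeta_0,\xi)$ be dual to $(X,y)$. The spatial Fourier transform $Z=(Z_0,Z')$ of $(\partial_s\Psi,\nabla_{X,y}\Psi)$ solves
\[
\partial_sZ=M(\zeta)Z+(\mathcal F\cL_0\Psi,0),\qquad M(\zeta)(Z_0,Z')=\big(i\zeta\cdot Z'+B(a)\cdot Z'_y,\ i\zeta Z_0\big),
\]
where $Z'_y$ consists of the $y$ components of $Z'$.

If $\varsigma\ne0$ is an eigenvalue of $M(\zeta)$, then $\zeta\neq0$ and $\varsigma^2+|\zeta|^2$ is an eigenvalue of $i\xi\cdot B(a)$. Therefore
\[
2|\zeta|\,|\re\varsigma|=\big|\im\big((\varsigma+i|\zeta|)(\bar\varsigma+i|\zeta|)\big)\big|\le\big|\varsigma^2+|\zeta|^2\big|\le\rho|\zeta| .
\]
So all eigenvalues have real part at most $\gamma$. By compactness, for each $\kappa'>\gamma$,
\begin{equation}\label{eq:semigroup}
\|e^{sM(\zeta)}\|\le Ce^{\kappa's},\qquad s\ge0,
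\end{equation}
holds uniformly on bounded sets of $\zeta$.

For large $\zeta$, write $M(\zeta)=i|\zeta|J+M(0)$. The matrix $J$ depends only on $\zeta/|\zeta|$, and it is Hermitian with eigenvalues $1,-1,0$. The eigenspaces for $\pm1$ consist of the vectors $(Z_0,\pm Z_0\zeta/|\zeta|)$. Let $M_d$ be the block diagonal part of $M(0)$ with respect to the eigenspaces of $J$. Its blocks are $\pm\xi\cdot B(a)/(2|\zeta|)$ and $0$, so its eigenvalues have real part at most $\gamma_\infty$. Solve $i[J,Y]=M_d-M(0)$ with $Y$ bounded. Conjugation by $I+Y/|\zeta|$ turns $M(\zeta)$ into
\[
i|\zeta|J+M_d+O(|\zeta|^{-1}).
\]
The matrices $M_d$ form a compact family, and each commutes with its $J$. By Gronwall's inequality, for each $\kappa'>\gamma_\infty$ the bound \eqref{eq:semigroup} holds for all sufficiently large $|\zeta|$.

Since $M$ is affine in $\zeta$, Duhamel's formula shows that the first two $\zeta$ derivatives of $e^{sM(\zeta)}$ obey the same bounds, up to a factor $(1+s)^2$. Thus, for some $\kappa''<\kappa$,
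\[
\|\Pi_nD\Psi(s)\|_{L^\infty}\le C\int_{-\infty}^se^{\kappa''(s-s')}\|\Pi_n\cL_0\Psi(s')\|_{L^\infty}\,ds' .
\]
This holds for all $n$ if $\kappa>\gamma$, and for all but finitely many $n$ if $\kappa>\gamma_\infty$. We sum over these $n$.

For each remaining $n$, the identity $\partial_s=2\partial_U+\partial_X$ gives
\[
\|\Pi_nD\Psi\|_{L^\infty}\le C(\|\Psi\|_{L^\infty}+\|\partial_U\Psi\|_{L^\infty}).
\]
Integration in $U$ gives $\|\Psi\|_{\infty,\kappa}\le(2/\kappa)\|\partial_U\Psi\|_{\infty,\kappa}$, which completes the proof.
\end{proof}

\subsection{A growing linear solution}
It is essential in the next statement that $\kappa$ and $C_*$ do not depend on $m$, $\ell$ or $\Lambda$.

\begin{proposition}\label{prop:mode}
There are $\kappa\in(\gamma/2,\gamma)$ and $C_*\ge1$ with the following property. Given $m$, and $\ell$ sufficiently small depending on $m$, there is $c>0$ such that the following holds for all large $\Lambda$, with $S=\ell\Lambda/4$. There is a smooth real $F$, supported in $\mathcal B\cap\{|U|\le1\}$, for which $\Psi=\Lambda\psi_F$ and $\cM=\|\partial_U\Psi\|_{\infty,\kappa}$ satisfy
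\[
\cM>0,\qquad\|D\Psi\|_{\A,\kappa}\le C_*\cM,\qquad\|F\|_{C^m}\le e^{-c\Lambda}\cM .
\]
The $C^m$ norm is taken in the original coordinates.
\end{proposition}
\begin{proof}
Below, $\Lambda^C$ denotes a power of $\Lambda$, which may depend on $m$ and $\ell$.

\medskip\noindent\emph{Case 1: $\gamma_\infty<\gamma$.} Here high frequencies grow more slowly than low ones. Fix $\kappa$ with $\max(\gamma/2,\gamma_\infty)<\kappa<\gamma$, and put $\eta=(\gamma-\kappa)/4$. Choose $\omega$ and an eigenvalue $\sigma$ of $\omega\cdot B(a)$ with $|\sigma|=\rho$. It is not real, because $\gamma_\infty<\gamma$. Put $U_1=S/4$, and apply Lemma~\ref{lem:source} with
\[
b=a+\frac{U_1}\Lambda=a+\frac\ell{16},\qquad z=\frac{\Lambda\bar\sigma}{2\rho},\qquad\mu=\frac{\gamma+\eta}{2\Lambda}.
\]
Then $\Theta\le C\Lambda$. So $\|F\|_{C^m}\le\Lambda^C$, and $\cL\Psi=\Lambda F$ is supported in $\{|s|\le1\}$ with $\A$ norm at most $\Lambda^C$. We have $4\mu|z|^2(b-a)=(\gamma+\eta)U_1/2$. Lemma~\ref{lem:W}(2) gives $\|W(b,a;z\omega)\|\ge ce^{(\gamma-\eta/2)U_1}$. Hence
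\begin{equation}\label{eq:case1}
e^{(\gamma/2-\eta)U_1}\le\Lambda^C\int_{U\le U_1}e^{-(\gamma+\eta)V/2}\,|\partial_U\Psi|\,dU\,dV\,dy .
\end{equation}

Where $s\le S$, we have $|\partial_U\Psi|\le\cM e^{\kappa(U+V)/2}$. This region contributes at most $\Lambda^C\cM e^{\kappa U_1/2}$.

Where $s>S$ and $U\le U_1$, we have $V>7U_1$. Apply Lemma~\ref{lem:boost}, with exponent $\gamma+\eta/2$ and arbitrary final time, to the forward solution for the modified operator. That solution equals $\Psi$ where $U\le U_1$, so there $|\partial_U\Psi|\le\Lambda^Ce^{(\gamma+\eta/2)(U+V)/2}$. This region contributes at most
\[
\Lambda^Ce^{(\gamma/2+\eta/4)U_1-7\eta U_1/4}=\Lambda^Ce^{(\gamma/2-3\eta/2)U_1},
\]
which is negligible in \eqref{eq:case1}.

It follows that $\cM\ge\Lambda^{-C}e^{\eta U_1}$, which gives the bound on $F$. Lemma~\ref{lem:boost} with exponent $\kappa$ now gives $\|D\Psi\|_{\A,\kappa}\le C_\kappa(\Lambda^C+\cM)\le2C_\kappa\cM$.

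\medskip\noindent\emph{Case 2: $\gamma_\infty=\gamma$.} Now $\rho$ itself is an eigenvalue of some $\omega\cdot B(a)$. We use a geometric optics beam of exponentially large frequency, as was done for the linear problem in \cite{AZ}. Put
\[
\kappa=\frac{3\gamma}4,\qquad\eta=\frac{\gamma}{8(3m+1)},\qquad\nu=e^{3\eta S},\qquad w(U)=W\Big(a+\frac U\Lambda,a;\frac{\Lambda\omega}2\Big)p .
\]
By parts 1 and 2 of Lemma~\ref{lem:W}, for small $\ell$ we can choose a real unit vector $p$ so that
\[
|w(S)|\ge ce^{(\gamma-\eta)S},\qquad|w(s)|\le Ce^{(\gamma+\eta)s}\quad(0\le s\le S).
\]
We have $w'=(\frac12\omega\cdot B+\Lambda^{-1}P)w$. So on $|U-s|\le1$, the $j$th derivative of $w$ is bounded by $C_j|w(s)|$, where $C_j$ does not depend on $m$, $\ell$ or $\Lambda$.

Fix a bump function $\chi$ on $\R^3$ that is supported in the ball of radius $r_0/4$ and equals $1$ near the origin. Set
\[
\alpha=\chi(X,y+s\omega)\,w(U),\qquad\Psi_a=\nu^{-1}\cos\big(\nu(s+\omega\cdot y)\big)\,\alpha .
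\]
The amplitude satisfies $2(\partial_s-\omega\cdot\nabla_y)\alpha=(\omega\cdot B+2\Lambda^{-1}P)\alpha$. Hence, for $-1\le s\le S$,
\[
\cL\Psi_a=\nu^{-1}\cos\big(\nu(s+\omega\cdot y)\big)\,\cL\alpha .
\]
By \eqref{eq:A}, and by evaluation at $X=0$, $y+s\omega=\pi\omega/(2\nu)$, we also have
\begin{equation}\label{eq:beam}
\tfrac14|w(s)|\le\|\partial_U\Psi_a(s)\|_{L^\infty},\qquad\|D\Psi_a(s)\|_\A\le C_2|w(s)|,
\end{equation}
where $C_2$ does not depend on $m$, $\ell$ or $\Lambda$.

Let $\beta(v)$ be smooth, equal to $0$ for $v\le v_0$ and to $1$ for $v\ge v_0+r_0$. Define $F$ by $\Lambda F=[\cL,\beta]\Psi_a$. On its support, $0\le V\le r_0/\Lambda$ and $|X|\le r_0/4$. It follows that $|s|\le r_0/2$, $|U|\le1$ and $|y|\le r_0$. So $F$ has the required support, and $\|F\|_{C^m}\le\Lambda^C\nu^m$.

The error $E=\Psi-\beta\Psi_a$ solves $\cL E=-\beta\cL\Psi_a$, and $\|\beta\cL\Psi_a\|_{\A,\gamma+\eta}\le\Lambda^C\nu^{-1}$. Lemma~\ref{lem:boost} with exponent $\gamma+\eta$ gives
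\[
\|DE\|_{\A,\kappa}\le\Lambda^C\nu^{-1}e^{(\gamma+\eta-\kappa)S}=\Lambda^Ce^{(\gamma/4-2\eta)S}.
\]
Let
\[
\mathcal N=\sup_{1\le s\le S}e^{-\kappa s}|w(s)|\ge ce^{(\gamma/4-\eta)S}.
\]
Then $\|DE\|_{\A,\kappa}=o(\mathcal N)$ as $\Lambda\to\infty$. For $s\le1$ we have $\|D(\beta\Psi_a)(s)\|_\A\le\Lambda^C$, and for $s\ge1$ we have $\beta\Psi_a=\Psi_a$. Thus \eqref{eq:beam} gives $\cM\ge\mathcal N/8$ and $\|D\Psi\|_{\A,\kappa}\le2C_2\mathcal N$. Finally,
\[
\|F\|_{C^m}/\cM\le\Lambda^Ce^{((3m+1)\eta-\gamma/4)S}=\Lambda^Ce^{-\gamma S/8}.\qedhere
\]
\end{proof}

\subsection{Control of nonlinear error terms}
\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Apply Proposition~\ref{prop:mode} with $\ell\le\ell_{2\kappa}$. Let $s_*\in[-1,S]$ be a time at which the supremum defining $\cM$ is attained. For $0<\delta\le1$, multiply $\Psi$ and $F$ by $\delta e^{-\kappa s_*}/\cM$, and call the results $\Psi_1$ and $F_1$. Then
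\[
\|\partial_U\Psi_1(s_*)\|_{L^\infty}=\delta,\qquad\|D\Psi_1(s)\|_\A\le C_*\delta e^{\kappa(s-s_*)}\quad(s\le s_*),\qquad\|F_1\|_{C^m}\le Ce^{-c\Lambda}.
\]
Let $\Phi$ solve \eqref{eq:boosted} with source $F_1$, forward in $s$, with $\Phi=0$ for $s<-1$. For $S'\le s_*$ in its interval of existence, put
\[
\mathcal E(S')=\sup_{s\le S'}e^{\kappa(s_*-s)}\|D\Phi(s)\|_\A .
\]
We have $\cL(\Phi-\Psi_1)=Q_\Lambda(D\Phi,D\Phi)$ and $2\kappa>\gamma$. So Lemma~\ref{lem:boost} with exponent $2\kappa$, together with \eqref{eq:A}, gives
\[
\|D(\Phi-\Psi_1)(s)\|_\A\le C_1\mathcal E(S')^2e^{2\kappa(s-s_*)},\qquad s\le S'.
\]
The constant $C_1\ge1$ does not depend on $m$, $\ell$ or $\Lambda$. In particular, $\mathcal E\le C_*\delta+C_1\mathcal E^2$.

Take $\delta=1/(8C_1C_*^2)$. Since $\mathcal E$ is continuous and initially zero, it stays below $2C_*\delta$. Hence $\Phi$ exists up to time $s_*$, and
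\[
\|D(\Phi-\Psi_1)(s_*)\|_{L^\infty}\le4C_1C_*^2\delta^2=\delta/2 .
\]
So $|\partial_U\Phi|\ge\delta/2$ at some point with $s=s_*$. At that point $U,V\le2S+1$, so its original time coordinate satisfies $t_*\le C\Lambda^2$.

Now solve $L\psi=Q(d\psi,d\psi)+F_1$ forward in $t$, with $\psi=0$ in the far past. For large $\Lambda$, the solution exists up to $t=0$, with $\|\psi[t]\|_m\le C_me^{-c\Lambda}$ for $t\le0$. Its data at $t=0$ are admissible, and it solves \eqref{eq:pert} for $t\ge0$.

Put $\delta_0=\delta/2$. Suppose that $\|\partial\psi(t)\|_{L^\infty}<\delta_0$ at all times $t\le t_*$ of existence. Then $\psi$ exists up to $t_*$. The backward light cone of the point found above lies in $\{s\le s_*\}$, and on it $\psi=\Lambda^{-1}\Phi$ by uniqueness. At its vertex, $|\partial_u\psi|=|\partial_U\Phi|\ge\delta_0$, which is a contradiction. So $\|\partial\psi(t)\|_{L^\infty}\ge\delta_0$ at some time $t\le t_*$, and this time is positive when $\Lambda$ is large. Taking $\Lambda=(2/c)\log(1/\epsilon)$ proves the first assertion.

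For the second, fix $k>K$. Since $L$ commutes with translations in $v$, part 1 of Theorem~\ref{thm:linear} applies from any initial time. As long as $\|\psi[t]\|_3\le\epsilon^{1/2}$, Duhamel's formula and the algebra property of $H^2$ give
\[
\|\psi[t]\|_3\le C(1+t)e^{k\sqrt t}\epsilon .
\]
For small $\epsilon$ and $k\sqrt t\le\frac14\log(1/\epsilon)$, this is less than $\frac12\epsilon^{1/2}$. The claim follows by continuity.
\end{proof}

\subsection{The nilpotent case}
\begin{proposition}\label{prop:nil}
Suppose that Conditions S and U both fail. For every $m\ge3$ and $\epsilon>0$, there is a solution of \eqref{eq:pert} on some interval $[0,T]$, with admissible data, such that $\|\psi[0]\|_m\le\epsilon$ and $\|\psi[T]\|_m\ge1/\epsilon$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:W}(4), some entry of $z\mapsto W(1,a;z\omega)$ is nonconstant, for suitable $a\in(-1,1)$ and $\omega$. By Lemma~\ref{lem:W}(1), it has exponential type zero. An entire function of exponential type zero that is bounded on the real line is constant \cite[Chapter 6]{Bo}. So, given $R$, there are $\theta\in\R^2$ and a real unit vector $p$ with $|W(1,a;\theta)p|\ge R$.

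Put
\[
\varphi=v+4\theta\cdot y+4|\theta|^2u,\qquad Y=\partial_u+4|\theta|^2\partial_v-2\theta\cdot\nabla_y .
\]
Then $d\varphi$ is null, and for any amplitude $\alpha$,
\[
L(e^{i\nu\varphi}\alpha)=e^{i\nu\varphi}\big(4i\nu(Y-P-\theta\cdot B)\alpha+L\alpha\big).
\]
Take $\alpha=\chi\,W(u,a;\theta)p$, where $Y\chi=0$. At $t=0$, let $\chi$ have $L^2$ norm $1$ and be supported in a small ball about $(x,y)=(-a,0)$. Then $(Y-P-\theta\cdot B)\alpha=0$, and $\|\alpha(0)\|_{L^2}\le2$ if the ball is small enough. The function $\chi$ moves by translation, and $Yu=1$. So at some time $T$ it is supported in $\{u>1\}$, and then $\|\alpha(T)\|_{L^2}\ge R$.

Let $\psi_\nu=c\nu^{-m}\cos(\nu\varphi)\alpha$. We can choose $c$ so that $\|\psi_\nu[t]\|_m\to\frac\epsilon3\|\alpha(t)\|_{L^2}$ as $\nu\to\infty$. Uniformly on $[0,T]$,
\[
\|L\psi_\nu\|_{H^{m-1}}=O(\nu^{-1}),\qquad\|Q(d\psi_\nu,d\psi_\nu)\|_{H^{m-1}}=O(\nu^{1-m}).
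\]
Let $\psi$ solve \eqref{eq:pert} with the data of $\psi_\nu$. Since $H^{m-1}$ is an algebra, the energy inequality shows that $e(t)=\|(\psi-\psi_\nu)[t]\|_m$ satisfies
\[
e(t)\le C\int_0^t\big(e+e^2+\nu^{-1}\big)\,dt',
\]
with $C$ independent of $\nu$. For large $\nu$, the solution therefore exists on $[0,T]$, and $e=O(\nu^{-1})$. Take $R=4/\epsilon^2$ and $\nu$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Proposition~\ref{prop:ac} shows that (a) and (c) are equivalent, and Theorem~\ref{thm:AZ} shows that (a) implies (b). Suppose that Condition S fails, and let $m\ge3$. If Condition U holds, then $f$ is unstable in $H^m$ by Theorem~\ref{thm:nonlinear} and the bound $\|\partial\psi(t)\|_{L^\infty}\le C\|\psi[t]\|_m$. Otherwise, it is unstable by Proposition~\ref{prop:nil}.
\end{proof}

\section{Genericity}\label{sec:generic}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
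Put $n=N-1$. For $p\ne0$, the map $q\mapsto2Q(p\otimes du,q\otimes dy_j)$ annihilates $p$, by antisymmetry. It therefore induces an $n\times n$ matrix $M_j$ on $\R^N/\R p$. For fixed $p$, the linear map $Q\mapsto(M_1,M_2)$ is onto. To see this, use the nonlinearities $\sum_j\beta_j(\partial_u\phi,\partial_{y_j}\phi)$, with $\beta_j$ arbitrary antisymmetric bilinear maps.

Let $\mathcal Z$ be the closed semialgebraic set of pairs $(M_1,M_2)$ all of whose real linear combinations have purely imaginary spectrum. We claim that $\mathcal Z$ has codimension at least $n+1$. Granting this, note that $p$ ranges over a compact projective space of dimension $n$. So the set of $Q$ for which some $p$ gives a pair in $\mathcal Z$ is closed and has positive codimension. For any other $Q$, take $p=f'(u)\ne0$ to obtain the theorem.

To prove the claim, recall that the matrices with a given characteristic polynomial form finitely many conjugacy classes, each of dimension at most $n^2-n$. The real monic polynomials of degree $n$ with purely imaginary roots form a set of dimension $\lfloor n/2\rfloor$. So each $M_j$ is confined to a set of codimension at least $\lceil n/2\rceil$. This proves the claim for odd $n$.

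If $n=2$, then $M_1$ and $M_2$ are traceless, and the determinant is nonnegative on their span. On traceless matrices the determinant has signature $(+,-,-)$, so $M_1$ and $M_2$ are linearly dependent. This has codimension $4$.

Let $n\ge4$ be even. If $M_1^2$ is scalar, then the minimal polynomial of $M_1$ has degree less than $n$. Its class then has dimension less than $n^2-n$, and we gain one in codimension. Otherwise, we use the fact that $\tr(M_1+cM_2)^3=0$ for all real $c$, which gives $\tr(M_1^2M_2)=0$. This is a nontrivial linear condition on $M_2\in\mathfrak{sl}_n(\R)$. Every nonzero $SL_n(\R)$ orbit is a connected analytic manifold that spans $\mathfrak{sl}_n(\R)$, so the condition lowers its dimension. Again we gain one.
\end{proof}

\section{Related Directions}\label{sec:related}
We first show that the conclusion of Theorem~\ref{thm:nonlinear} can fail in the nilpotent case. Consider
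\[
\Box\phi_1=\partial_u\phi_2\,\partial_{y_1}\phi_3-\partial_{y_1}\phi_2\,\partial_u\phi_3,\qquad\Box\phi_2=\Box\phi_3=0,\qquad f=(0,g(u),0),
\]
with $g\ne0$. Condition S fails. The perturbations $\psi_2$ and $\psi_3$ are free waves, and $\Box\psi_1$ is the sum of $G=g'\partial_{y_1}\psi_3$ and a null form in $\psi_2,\psi_3$.

Take admissible data with $\|\psi[0]\|_m\le\epsilon\le1$, where $m$ is large. By the standard vector field estimates, the null form is $O(\epsilon^2(1+t)^{-2})$ in $H^2$. For large $t$, we have $x\sim t$ and $|y|\le2\sqrt t$ on the support of $G$. Writing $x\partial_{y_1}=y_1\partial_x+(x\partial_{y_1}-y_1\partial_x)$ gives $|G|+|\partial G|\le C\epsilon(1+t)^{-3/2}$. A sphere of radius $R$ meets the slab $\{|u|\le1\}$ in area at most $4\pi R$. So Kirchhoff's formula bounds the contribution of $G$ to $\partial\psi_1$ by $C\epsilon+\int\|\partial G(t)\|_{L^\infty}dt$. Hence $\|\partial\psi(t)\|_{L^\infty}\le C\epsilon$ for all $t\ge0$, although $f$ is unstable in every $H^m$ with $m\ge3$.

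One question in the nilpotent case remains open. Proposition~\ref{prop:nil} measures the data and the solution in the same norm. We do not know whether, for every nilpotent $B\not\equiv0$, data that are small in an arbitrarily high norm can leave a fixed neighborhood of $f$ in $H^3$. Theorem~\ref{thm:dichotomy} does rule out every estimate $\sup_t\|\psi[t]\|_1\le C\|\psi[0]\|_m$ for small admissible data in the nonlinear problem, since scaling the data to zero would give statement (c).

Finally, Theorem~\ref{thm:nonlinear} follows the solution only until its gradient reaches a fixed size. We do not know which systems then form singularities. The examples in \cite{AZ} show that some do.

\begin{thebibliography}{99}
\bibitem{AW} L. Abbrescia and W. W. Y. Wong. Global nearly-plane-symmetric solutions to the membrane equation. arXiv:1903.03553.
\bibitem{AZ} J. Anderson and S. Zbarsky. Stability and instability of traveling wave solutions to nonlinear wave equations. \emph{Int. Math. Res. Not.} 2023(1):95--184. Statement numbers refer to arXiv:2008.05006.
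\bibitem{AZ2} J. Anderson and S. Zbarsky. Global stability for nonlinear wave equations satisfying a generalized null condition. arXiv:2212.01184.
\bibitem{BGOR} \'A. B\'enyi, K. Gr\"ochenig, K. Okoudjou, and L. Rogers. Unimodular Fourier multipliers for modulation spaces. \emph{J. Funct. Anal.} 246, 2007.
\bibitem{Bo} R. P. Boas. \emph{Entire Functions}. Academic Press, 1954.
\bibitem{CS} L. D. Cha and A. Shao. Global stability of traveling waves for $(1+1)$-dimensional systems of quasilinear wave equations. arXiv:2008.09991.
\bibitem{Chr} D. Christodoulou. Global solutions of nonlinear hyperbolic equations for small initial data. \emph{Comm. Pure Appl. Math.} 39, 1986.
\bibitem{GTZ} T. Gallay, B. Texier, and K. Zumbrun. On nonlinear stabilization of linearly unstable maps. arXiv:1606.07573.
\bibitem{Gr} E. Grenier. On the nonlinear instability of Euler and Prandtl equations. \emph{Comm. Pure Appl. Math.} 53, 2000.
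\bibitem{GS} Y. Guo and W. Strauss. Instability of periodic BGK equilibria. \emph{Comm. Pure Appl. Math.} 48, 1995.
\bibitem{Kl} S. Klainerman. The null condition and global existence to nonlinear wave equations. \emph{Lectures in Appl. Math.} 23, 1986.
\bibitem{LZ} J. Liu and Y. Zhou. Uniqueness and stability of traveling waves to the time-like extremal hypersurface in Minkowski space. Preprint, 2019.
\bibitem{SS} J. Shatah and W. Strauss. Spectral condition for instability. \emph{Contemp. Math.} 255, 2000.
\bibitem{Sj} J. Sj\"ostrand. An algebra of pseudodifferential operators. \emph{Math. Res. Lett.} 1, 1994.
\bibitem{Vo} D. M. Volkov. \"Uber eine Klasse von L\"osungen der Diracschen Gleichung. \emph{Z. Phys.} 94, 1935.
\end{thebibliography}
\end{document}
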